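\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Breakdown of Propagation of Chaos]{Breakdown of Propagation of Chaos for Flocking Models with Local Nonlinear Velocity Alignment}
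\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that propagation of chaos can fail in finite time, from smooth independent initial data, for the flocking model on the line with velocity coupling $A(v)=|v|v$ and local communication $\phi=\lambda\delta_0$. This model is the one-dimensional inelastic gas in the quasi-elastic scaling, and its formal mean-field limit is the kinetic equation of granular media. For every $\lambda\in(0,1)$, a range in which the dynamics is globally defined, we construct a density $f_0\in C_c^\infty$ for which the empirical velocity distribution remains random as $N\to\infty$. Two macroscopically different outcomes occur with probabilities bounded below, and a bounded number of agents selects between them. Hence no deterministic kinetic description is valid for all times, even along a subsequence.

The data for which chaos breaks down are dense in $L^1$, and the breakdown persists for suitable smooth fat-tailed protocols that concentrate at the origin.
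\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Kinetic descriptions of flocks, swarms and granular flows rest on a common statistical hypothesis. When each of $N$ agents acts on the others with strength $1/N$, agents that start independently should remain independent in the limit $N\to\infty$. This property, called propagation of chaos, is equivalent to the convergence of the empirical measure to a deterministic limit \cite{Sz}.

In the theory of flocking the question is usually posed for the system
\begin{equation}\label{NVA}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)A(v_j-v_i),\qquad A(v)=|v|^{p-2}v,
\end{equation}
in $\R^d$, introduced by Cucker and Smale \cite{CS} for $p=2$ and by Ha, Ha and Kim \cite{HHK} with nonlinear coupling. For a bounded Lipschitz protocol $\phi$, chaos propagates for all times. We refer to \cite{HL,NS} for $p=2$. For $p>2$, Nguyen, Shvydkoy and Tan \cite{NST} obtained the rate $N^{-1/2}$, with explicit growth in time for fat-tailed protocols and with constants depending on $\|\nabla\phi\|_\infty$.

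Less is known when communication concentrates at short distances. For $p=2$ and $\phi=|x|^{-\alpha}$, mean-field limits were studied by Mucha and Peszek \cite{MP} for $\alpha<1/2$, and by Choi and Zhang \cite{CZ} for $d=1$ and $\alpha<1$. Bresch, Duerinckx and Jabin \cite{BDJ} proved propagation of chaos for $\phi\in L^2_{\rm loc}$ as long as the kinetic solution stays regular. For nonlinear couplings with singular protocols see \cite{CCH,CFP}. The limit in which $\phi$ shrinks to a Dirac mass was derived formally by Cheng, Ha, Lee and Wang \cite{CHLW}.

One may ask whether the restriction to smooth protocols, or to the life span of a regular solution, reflects only the limits of the methods. A suitable notion of generalized solution might describe the agents for all times. For linear local alignment on the line, for instance, Agueh and Carlier \cite{AC} constructed a globally well-posed theory that allows concentration of mass. We show that for nonlinear alignment there is in general no such description.
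\medskip

We take $d=1$, $p=3$ and the local protocol $\phi=\lambda\delta_0$. Agents then move freely until two of them meet. At such an \emph{encounter} they pass through each other, and their velocities change to
\begin{equation}\label{rule}
v_i'=v_i+\e(v_j-v_i),\qquad v_j'=v_j+\e(v_i-v_j),\qquad \e=\frac\lambda N .
\end{equation}
Up to an exchange of labels, this is the gas of inelastic point particles with restitution coefficient $1-2\e$. Its formal mean-field limit is the kinetic equation of granular media,
\begin{equation}\label{VE}
\partial_tf+v\,\partial_xf+\lambda\,\partial_v\Big(f\int_\R|w-v|(w-v)f(t,x,w)\dd w\Big)=0,
\end{equation}
which goes back to McNamara and Young \cite{MY}. Benedetto, Caglioti and Pulvirenti \cite{BCP} derived it from \eqref{rule} under the assumption that the two-particle marginal factorizes. They also constructed classical solutions, locally in time in general and globally under a smallness condition. Singularity formation for equations of this type was investigated numerically and heuristically in \cite{CSWX}.

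Our main result, Theorem~\ref{thm:main}, is that the factorization can fail after a finite time. This happens for independent initial states with a fixed smooth compactly supported density, and for arbitrarily small $\lambda$. The dynamics is globally defined throughout, so inelastic collapse (infinitely many encounters in finite time) plays no role. Randomness that survives a limit in which its source disappears is known in turbulence as spontaneous stochasticity \cite{BGK}. Here its only source is the sampling of the initial states. We know of no earlier example of it for an alignment or granular system with smooth independent data.

The proof has three parts.

\emph{Cooling.} A fast agent slows down as it crosses a cluster, so it pushes the near side more than the far side. A steady beam of such agents therefore acts like a self-attraction of the cluster, as in Le Sage's shadow theory of gravity. A related compression of a clump by one fast particle was observed numerically by Du, Li and Kadanoff \cite{DLK}. We show that a smooth beam of decreasing intensity reduces the velocity diameter of a cluster of order $N$ agents to order $1/N$.

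\emph{Heating.} At that scale the cluster is sensitive to individual agents. With probability bounded below, the last few agents of the beam arrive in a burst and enlarge its velocity diameter by a large fixed factor.

\emph{Amplification.} Two clusters prepared in this way then collide. Both have vanishing width, but \eqref{rule} is scale invariant, and the outcome depends on the ratio of the widths. The wider cluster acts as a beam for the thinner one and keeps it aligned, while its own velocities spread by an amount independent of $N$.

The interaction functionals used for cooling are of the type introduced by Bony \cite{Bo} and applied to granular gases in \cite{JR}. The construction uses the scale invariance of the case $d=1$, $p=3$. It leaves open the case of a fixed integrable protocol, and it makes no claim about the interval on which \eqref{VE} has a classical solution.
\medskip

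Section~\ref{sec:prelim} collects the basic properties of the dynamics and states the results. Section~\ref{sec:cool} treats the cooling of a cluster, and Section~\ref{sec:coll} the collision of two clusters. In Section~\ref{sec:chaos} we construct the initial density and prove the main theorems. The auxiliary results are proved in Section~\ref{sec:aux}.

\subsection*{Notations}
The letter $C$ and the constants in $O(\cdot)$ are absolute, while those in $O_T(\cdot)$ may depend on an upper bound for $T$. In a group of $n$ agents, the subscripts $a,a'$ refer to individual agents. The subscripts $k,l$ refer to \emph{ranks}: $x_k(t)$ and $v_k(t)$ belong to whichever agent is $k$-th from the left at time $t$. The \emph{width} of the group is $x_n-x_1$. For $z\in\R^n$ we write $\av z=\frac1n\sum_kz_k$. Velocities are taken right-continuous.

\section{Preliminaries and Statement of Main Results}\label{sec:prelim}

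\subsection{The agent-based model with local communication}
An encounter with incoming relative speed $w$ conserves momentum, replaces both velocities by convex combinations of them, and lowers $\frac12\sum v_i^2$ by $\e(1-\e)w^2$. The dynamics is invariant under translations, Galilean boosts, reflection, and independent changes of the units of time and velocity.

Benedetto and Caglioti \cite{BC} proved that there is no inelastic collapse when $N\e$ is below a threshold close to $\ln 2$. We use the following version.

\begin{proposition}\label{prop:wp}
Let $N\ge2$ and $N\e<1$. For Lebesgue almost every initial state the dynamics is defined for all $t\ge0$, encounters occur one at a time, and every bounded time interval contains finitely many of them. A prescribed time is an encounter time only for a null set of initial states.
\end{proposition}

We discard such null sets without further comment, for the full system and for its subsystems.

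\subsection{Key auxiliary lemmas}
The first lemma bounds the effect of the encounters inside a group of small mass, however concentrated the group is. We call $y_a=v_a-u_a$ \emph{reduced velocities} for a group if each $u_a$ is a step function that jumps only when $a$ meets an agent outside the group, and if $u_a=u_{a'}$ whenever $a$ meets $a'$. The $y_a$ then obey \eqref{rule} at encounters inside the group.

\begin{lemma}\label{lem:var}
Let $y_a$ be reduced velocities for a group of $n$ agents with $n\e\le1/4$, on a time interval starting at $s$. Let $\Sigma_{aa'}$ be the sum of the incoming relative speeds over all encounters of $a$ and $a'$, so that $F_a=\e\sum_{a'}\Sigma_{aa'}$ is the variation of $y_a$ caused by the group. Suppose that the variation of each $y_a$ caused by outside agents is at most $E$. Then
\begin{equation}\label{var1}
\Sigma_{aa'}\le|y_a(s)-y_{a'}(s)|+2E+F_a+F_{a'}.
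\end{equation}
If the numbers $y_a(s)$ lie in an interval of length $D$, then
\begin{equation}\label{var2}
\Sigma_{aa'}\le2(D+2E),\qquad F_a\le2n\e(D+2E).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:elem}
The following inequalities hold.
\begin{enumerate}[label=\textnormal{(\roman*).}]
\item If $n\ge8$ and $z\in\R^n$, then
\[
\av{|z-\av z|}\le C\cS(z),\qquad\text{where}\quad \cS(z):=\frac1{n^3}\sum_{k<l}(l-k)|z_l-z_k|.
\]
\item If $\dot x=v$ is a step function on an interval $I$ and $r>0$, then
\[
\int_Iv^2\one_{|x|\le r}\dd t\le r\big(2\sup\nolimits_I|v|+\mathrm{TV}_I(v)\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Statement of main results}
The agents start independently with common density $f_0$. We denote by $f^{(2)}_t$ the joint law of the states of the first two agents at time $t$, and by $\cW_1$ the Wasserstein-$1$ distance. Propagation of chaos would force the quantity
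\[
\Delta_N(t):=\inf_\nu\,\cW_1\big(f^{(2)}_t,\nu\otimes\nu\big)
\]
to vanish as $N\to\infty$. The infimum runs over all probability measures $\nu$ on $\R^2$.

\begin{theorem}[Breakdown of chaos]\label{thm:main}
Let $0<\lambda<1$. There exist a probability density $f_0\in C_c^\infty(\R^2)$, a function $\varphi\in C_c^\infty(\R)$ and a constant $c_0>0$ such that, for the dynamics \eqref{rule} and all large $N$, the observable $Y_N(t)=\frac1N\sum_i\varphi(v_i(t))$ satisfies
\begin{equation}\label{two}
\PP\big(Y_N(t)\le1\text{ for all }t\ge5\big)\ge c_0,\qquad
\PP\big(Y_N(t)\ge2\text{ for all }t\ge5\big)\ge c_0 .
\end{equation}
Consequently,
\[
\liminf_{N\to\infty}\ \inf_{t\ge5}\Delta_N(t)>0 .
\]
\end{theorem}

Thus no subsequence of the empirical measures has a deterministic limit, whatever notion of solution one adopts for \eqref{VE}. The same is true for the differential system \eqref{NVA} when its range of communication shrinks fast enough.

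\begin{theorem}[Smooth protocols]\label{thm:smooth}
Let $\lambda$ and $f_0$ be as in Theorem~\ref{thm:main}, and let $\alpha\in[0,1)$. Let $\phi^\circ\in C_c^\infty(\R)$ be an even probability density that is nonincreasing on $\R_+$. There are positive sequences $\lambda_N\to\lambda$, $r_N\to0$ and $\theta_N\to0$ such that \eqref{NVA}, with $d=1$, $p=3$ and
\[
\phi(x)=\frac{\lambda_N}{r_N}\phi^\circ\Big(\frac x{r_N}\Big)+\frac{\theta_N}{(1+x^2)^{\alpha/2}},
\]
satisfies $\liminf_N\Delta_N(5)>0$.
\end{theorem}

Each of these protocols is smooth and fat-tailed. Hence the estimate of \cite{NST} for $p=3$ cannot be made uniform over protocols of bounded local mass, with any rate.

\begin{theorem}[Density of the data]\label{thm:dense}
Let $0<\lambda<1$ and $\delta>0$, and let $\bar f$ be any probability density on $\R^2$. There are a probability density $f_0\in C_c^\infty(\R^2)$ with $\|f_0-\bar f\|_{L^1}<\delta$ and a time $t\in(0,\delta)$ such that the dynamics \eqref{rule} satisfies $\liminf_N\Delta_N(t)>0$.
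\end{theorem}

Table~\ref{table} describes the two events behind \eqref{two}. Each cluster has about $m/\e$ agents, where $m$ is small and fixed. The two events differ only in the location of a bounded number of agents.

\renewcommand{\arraystretch}{1.3}
\begin{table}[h]
\caption{The two outcomes, up to errors $O(m^{17/4})$ in the variances}\label{table}
\begin{tabular}{lcc}
\hline
 & Burst on the right & Burst on the left\\ \hline
Thinner cluster before the collision & right-moving & left-moving\\
Final velocity variance, right-moving cluster & $0$ & $m^4/48$\\
Final velocity variance, left-moving cluster & $m^4/48$ & $0$\\ \hline
\end{tabular}
\end{table}

\section{Cooling of a Cluster by a Beam}\label{sec:cool}

In this section we prove that a nearly uniform beam contracts a cluster by a fixed factor, uniformly in the number of agents.

\subsection{Regular passages}
A \emph{cluster} is a group of $n\ge8$ agents with $m:=n\e\le1/4$. We set
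\begin{equation}\label{gdef}
\bar c:=\frac2{mn}\sum_{k=1}^n(1-\e)^{k-1}\le\frac2m,\qquad g_k:=\frac2m(1-\e)^{k-1}-\bar c .
\end{equation}
Since $g_k-g_{k+1}=\frac2n(1-\e)^{k-1}$ and $1-m\le(1-\e)^{k-1}\le1$, we have
\begin{equation}\label{gprop}
\av g=0,\qquad \tfrac1n\le g_k-g_{k+1}\le\tfrac2n,\qquad g_1,-g_n\in[\tfrac12,1],\qquad g_k=1-\tfrac{2k}n+O(m+\tfrac1n).
\end{equation}

Suppose that during $[0,T]$ the cluster meets only $B$ outside agents. Suppose that they are on its left at time $0$, on its right at time $T$, and faster than all its members throughout. We call this a \emph{passage}, and we call the resulting jumps of the cluster velocities \emph{kicks}. The $b$-th kick of rank $k$ occurs at a time $t_{bk}$, and it is delivered by the beam agent that is then $b$-th from the right. The times $t_{bk}$ increase in both indices.

\begin{definition}\label{def:reg}
Let $0<\eta\le1$. In given units of time and velocity, a passage is \emph{$\eta$-regular} if there are numbers $\kappa\in(0,\eta]$ and $c_b\in\R$ such that, for all $b$ and $k$,
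\begin{enumerate}[label=\textnormal{(\roman*).}]
\item the kick at time $t_{bk}$ differs from $\kappa(c_b+g_k)$ by at most $\kappa\eta$;
\item $|t_{bk}-\kappa b|\le\eta$ and $|\kappa B-T|\le\eta$;
\item $|c_b|(t_{bn}-t_{b1})\le\eta$.
\end{enumerate}
\end{definition}

We remove the common part of the kicks. Let $\beta_k(t)$ be the number of agents of the passage to the right of rank $k$, and put
\[
\Gamma(\beta)=\kappa\sum_{b\le\beta}c_b,\qquad y_k=v_k-\Gamma(\beta_k),\qquad \xi_k(t)=x_k(t)-\int_0^t\Gamma(\beta_1(s))\dd s .
\]
Two members of the cluster have the same $\beta$ when they meet, so these are reduced velocities. A kick changes $y_k$ by $\kappa(g_k+O(\eta))$, and by at most $2\kappa$. Since $\beta_n\le\beta_a\le\beta_1$, conditions (ii) and (iii) give
\begin{equation}\label{kin}
|\kappa\beta_a(t)-t|\le2\eta,\qquad\int_0^T|\dot\xi_a-y_a|\dd t\le(T+1)\eta ,
\end{equation}
and the same bounds hold for a fixed rank.

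We also use the vectors $y^b\in\R^n$ defined by $y^b_k=y_k(t_{bk}-)$. The events of a passage can be executed in the following order: the internal encounters with $\beta=0$, chronologically; the first kick of every rank; the internal encounters with $\beta=1$; and so on. Each rank sees its own events in their true order, so no incoming or outgoing velocity changes. In this \emph{reordered evolution}, $y^b$ is the state just before the $b$-th round of kicks.

\subsection{Energy balance}
Define
\[
\cK(y)=\tfrac12\av{y^2},\qquad \cU(\xi)=-\av{g\xi},\qquad \cH=\cK+\cU .
\]
The $\xi_k$ are ordered, so \eqref{gprop} yields
\begin{equation}\label{Upos}
\cU(\xi)=\frac1{n^2}\sum_{k<l}(g_k-g_l)(\xi_l-\xi_k)\ge\cS(\xi)\ge0 .
\end{equation}
The dissipated energy is $\cD(t)=m(1-\e)n^{-2}\sum w^2$, where $w$ runs over the relative speeds of the internal encounters up to time $t$.

\begin{lemma}\label{lem:energy}
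For an $\eta$-regular passage with $|y_k(0)|\le2$ for all $k$, and for $0\le t\le T$,
\begin{gather}
\cH(t)+\cD(t)=\cH(0)+O_T(\eta),\label{energy}\\
\kappa\sum_{b=1}^B\cK(y^b)=\int_0^T\cK(y(s))\dd s+O_T(\eta).\label{Kav}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, all $y_a$ and $\Sigma_{aa'}$ are $O_T(1)$. Let $\omega$ be the measure on the time axis that gives mass $w/n^2$ to each internal encounter and mass $\kappa/n$ to each kick. Its total mass is $O_T(1)$.

Let $\Phi(y)$ be either $\cK(y)$ or $\av{gy}$. An encounter of ranks $k$ and $k+1$ transfers the amount $(1-\e)w$ from $y_k$ to $y_{k+1}$. Together with \eqref{gprop}, this shows that every event changes $\Phi$ by $O_T(1)$ times its $\omega$-mass.

Put $I_b=[\kappa b-\eta,\kappa b+\eta]\cap[0,T]$. For $s\in I_b$, both $y(s)$ and $y^b$ arise from the state just before $I_b$ by executing some of the events in $I_b$, each with its true incoming velocities. Hence $\Phi(y^b)-\Phi(y(s))=O_T(\omega(I_b))$. Each time lies in at most $3\eta/\kappa$ of the intervals $I_b$. We integrate over $s\in[\kappa(b-1),\kappa b]$ and sum in $b$ to get
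\begin{equation}\label{Phiav}
\kappa\sum_{b\le B,\ \kappa b\le t}\Phi(y^b)=\int_0^t\Phi(y(s))\dd s+O_T(\eta).
\end{equation}
This gives \eqref{Kav}. Summing the increments of $\cK$, we find
\[
\cK(y(t))-\cK(y(0))+\cD(t)=\frac\kappa n\sum_{b,k:\ t_{bk}\le t}g_ky^b_k+O_T(\eta).
\]
Replacing the condition $t_{bk}\le t$ by $\kappa b\le t$ costs $O_T(\eta)$. By \eqref{Phiav} and \eqref{kin}, the right side equals $\int_0^t\av{gy}\dd s+O_T(\eta)=\cU(\xi(0))-\cU(\xi(t))+O_T(\eta)$.
\end{proof}

\subsection{Contraction}
The energy $\cH$ does not control individual agents. We therefore introduce
\[
e_a=\tfrac12y_a^2+\max\{-g_1\xi_a,\,-g_n\xi_a\},\qquad \cE=\max_ae_a .
\]
Given units and a number $h>0$, the \emph{size} of a cluster is $\Theta=\max\{\cE,\cH/h\}$, evaluated on the positions and velocities relative to its center of mass. If $\Theta\le1$, then the width is at most $4$ and the velocity diameter is at most $3$.

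\begin{proposition}\label{prop:cool}
For every sufficiently small $m_*>0$ there are $h>0$, $T\ge20$ and $\eta>0$ with the following property. Suppose $m_*/2\le m\le2m_*$ and $n\ge1/\eta$. If the cluster undergoes an $\eta$-regular passage on $[0,T]$ and $\Theta(0)\le1$, then $\Theta(T)\le1-m_*/8$.
\end{proposition}

\begin{proof}
We first choose $h$ so that $\delta:=h^{1/4}$ is much smaller than $m_*$. We then take for $T$ a large multiple of $20$, and finally we take $\eta$ so small that every error $O_T(\eta)$ below is at most $h/10$.

We may assume $\av{\xi(0)}=\av{y(0)}=0$. By \eqref{kin} and $\av g=0$, the averages $\av{y(t)}$, $\av{\xi(t)}$ and $\av{y^b}$ are $O_T(\eta)$. By \eqref{energy}, $\cH+\cD\le2h$. Hence \eqref{Upos} and Lemma~\ref{lem:elem}(i) give
\begin{equation}\label{bulk}
\av{|y(t)|}+\av{|\xi(t)|}\le C\delta^2,\qquad 0\le t\le T .
\end{equation}

\smallskip\noindent\emph{Step 1: individual energies.} Let $I=[s,s+20]\subset[0,T]$, and suppose $\cE(s)\le1$. We claim that
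\begin{equation}\label{Eclaim}
\cE\le2\ \text{ on }I,\qquad \cE(s+20)\le1-m/2 .
\end{equation}
On $I$, Lemma~\ref{lem:var} gives $|y_a|\le C$, $\Sigma_{aa'}\le C$ and $F_a\le Cm\le1/16$. Each single jump of $y_a$ is $O(\eta)$.

Call an agent \emph{central} if $|\xi_a|<\delta$ and $|y_a|\le1/4$ throughout $I$. By \eqref{kin} and \eqref{bulk}, the average of $\sup_I|\xi_a|$ over the agents is $O(\delta^2)$. If $|y_a|>1/4$ at some time in $I$, then $|y_a|\ge1/8$ on a subinterval of length $1/100$. By Markov's inequality, only $O(\delta n)$ agents fail to be central. Their combined contribution to any $F_a$ is $O(\delta)$.

Fix an agent $a$ and a subinterval $I'\subset I$ on which $e_a\ge3/4$. Split $I'$ into alternating phases. An \emph{inner} phase lasts until $|\xi_a|=2\delta$, and an \emph{outer} phase lasts until $|\xi_a|=\delta$. The first phase is inner if $|\xi_a|\le\delta$ at the start of $I'$, and outer otherwise. The last phase may be cut short.

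During an outer phase with $\xi_a>0$, the agent meets no central agent, and its rank is $n-O(\delta n)$. For any two times $t,t'$ of the phase we thus have
\begin{equation}\label{flight}
y_a(t)=y_a(t')+g_n(t-t')+O(\delta).
\end{equation}
By \eqref{kin}, $e_a$ changes by $O(\delta)$. The case $\xi_a<0$ is the same, with $g_1$ in place of $g_n$.

During an inner phase $|y_a|\ge1$, so $y_a$ keeps its sign. The phase lasts $O(\delta)$, and ends on the side towards which $y_a$ points. Kicks and non-central agents change $y_a$ by $O(\delta)$, and each encounter with a central agent lowers $|y_a|$ by at least $3\e/4$. So $e_a$ increases by at most $O(\delta)$. If the agent traverses $[-\delta,\delta]$, it meets every central agent, and $e_a$ drops by at least $3m/4-O(\delta)$.

By \eqref{kin}, an outer phase that follows an inner one cannot end before $y_a$ has changed sign. By \eqref{flight} it lasts at least $1/2$, and the next inner phase, unless cut short, is a traversal. Thus $I'$ has $O(1)$ phases, and $e_a$ increases by at most $O(\delta)$ on $I'$.

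It follows that $e_a\le1+O(\delta)$ on $I$. Moreover, $e_a(s+20)\le3/4+O(\delta)$ unless $e_a\ge3/4$ on all of $I$. In the latter case $|y_a|\le3/2$, and \eqref{flight} shows that each outer phase lasts at most $7$. Then $I$ contains a traversal, and $e_a(s+20)\le1-3m/4+O(\delta)$. This proves \eqref{Eclaim}.

By induction, $|y_a|\le2$ and $|\xi_a|\le4$ on $[0,T]$, and $\cE(T)\le1-m/2$.

\smallskip\noindent\emph{Step 2: total energy.} With $\chi(z)=z|z|$, we follow the functional
\[
\cQ(y)=\frac1{n^2}\sum_{k<l}\chi(y_l-y_k)
\]
along the reordered evolution. At an internal encounter, the term of the meeting pair changes by at most $2w^2$. The two terms that link this pair to a given third agent change in total by at most $2\e w^2$, because $\chi'$ is $2$-Lipschitz. So all internal encounters together change $\cQ$ by at most $C\cD(T)/m\le C$. The $b$-th round of kicks changes $\cQ$ by
\[
\frac{2\kappa}{n^2}\sum_{k<l}|y^b_l-y^b_k|(g_l-g_k)+O(\kappa\eta)\le-2\kappa\cS(y^b)+O(\kappa\eta).
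\]
Since $|\cQ|\le C$, we obtain $\kappa\sum_b\cS(y^b)\le C$. Lemma~\ref{lem:elem}(i) gives $\cK(y^b)\le C\cS(y^b)+O_T(\eta)$, and then \eqref{Kav} gives $\int_0^T\cK\dd t\le C$.

Internal encounters do not change $\av{\xi y}$. By \eqref{kin} and Definition~\ref{def:reg}(ii), we have $\kappa\sum_b\xi_k(t_{bk})=\int_0^T\xi_k\dd t+O_T(\eta)$. Therefore
\[
\av{\xi y}(T)-\av{\xi y}(0)=\int_0^T(2\cK-\cU)\dd t+O_T(\eta).
\]
Hence $\int_0^T\cH\dd t\le C$. By \eqref{energy}, $\cH(T)\le\cH(t)+O_T(\eta)$ for every $t$. For $T$ large this gives $\cH(T)\le C/T+O_T(\eta)\le h/2$.

At time $T$ every rank has received all its kicks, so $(\xi,y)$ differs from $(x,v)$ by a common shift. Centering does not increase $\cH$ and changes $\cE$ by $O_T(\eta)$. Thus $\Theta(T)\le1-m/4\le1-m_*/8$.
\end{proof}

\section{Collision of a Thin and a Wide Cluster}\label{sec:coll}

The next proposition converts a ratio of widths into a difference of velocity distributions. It will be applied with a unit of length of order $1/N$.

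\begin{proposition}\label{prop:coll}
Let $\cA$ and $\cB$ be clusters of $n$ and $B=n(1+O(m^2))$ agents that meet no other agents, where $m=n\e$ is sufficiently small and $n\ge1/m$. Suppose that at time $0$:
\begin{enumerate}[label=\textnormal{(\roman*).}]
\item the agents of $\cA$ have positions and velocities $O(m^3)$;
\item $\cB$ lies to the left of $\cA$, and its $b$-th agent from the right has position $-b/B+O(m^{1/4})$ and velocity $1+O(m^3)$.
\end{enumerate}
Then every velocity stays within $O(m)$ of its initial value, and for all $t\ge2$,
\begin{align}
\frac1n\sum_{a\in\cA}\big(v_a-m+m^2\big)^2&=O(m^{17/4}),\label{outA}\\
\frac1B\sum_{a\in\cB}\big(v_a-1+m-m^2\big)^2&=\frac{m^4}{12}+O(m^{17/4}).\label{outB}
\end{align}
\end{proposition}

\begin{proof}
As long as every velocity is within $1/4$ of its initial value, an agent of $\cB$ meets each agent of $\cA$ at most once. Lemma~\ref{lem:var} with $E=O(m)$ then improves $1/4$ to $O(m)$. By induction over the encounters, this bound holds for all times.

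Thus $\cB$ performs a passage through $\cA$ on an interval $[0,T]$ with $T=1+O(m^{1/4})$, and
\begin{equation}\label{times}
t_{bk}=b/B+O(m^{1/4}).
\end{equation}
By (ii), the rank of an agent within $\cB$ changes by $O(m^{1/4}B)$ during $[0,T]$.

We now apply Lemma~\ref{lem:var} to reduced velocities. For an agent of $\cA$ that has received $\beta$ kicks we use $v-\e\beta$. For an agent of $\cB$ that has passed $k$ agents of $\cA$ we use $\tilde v=v-(1-\e)^k$. All external jumps of these quantities are $O(\e m)$. Hence
\begin{equation}\label{refined}
v=\e\beta+O(m^2)\ \text{ on }\cA,\qquad \tilde v=O(m^2)\ \text{ on }\cB,
\end{equation}
and the variation caused by internal encounters is $O(m^3)$ over the whole time axis.

\smallskip\noindent\emph{The wide cluster.} Consider the agent of $\cB$ that is initially $b$-th from the right. Each agent of $\cA$ that it meets has received $b+O(m^{1/4}B)$ kicks. By \eqref{rule} and \eqref{refined}, each such encounter changes $\tilde v$ by $\e(\e b+O(m^{5/4}))$. We sum over the $n$ encounters and use $(1-\e)^n=1-m+m^2/2+O(m^3)$. For $t\ge T$ this gives
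\[
v=1-m+m^2+m^2\Big(\frac bB-\frac12\Big)+O(m^{9/4}),
\]
which implies \eqref{outB}. By conservation of momentum, the final mean velocity of $\cA$ is $m-m^2+O(m^{9/4})$.

\smallskip\noindent\emph{The thin cluster.} We take $V=\e mB/2$, which is comparable to $m^2$, as the unit of velocity, and put $\kappa=1/B$. By \eqref{refined} and \eqref{gdef}, the kick at time $t_{bk}$ is
\[
\frac\e V\big((1-\e)^{k-1}-\e(b-1)+O(m^2)\big)=\kappa\big(c_b+g_k+O(m)\big),\qquad c_b=\bar c-\frac{2(b-1)}n=O(1/m).
\]
Since $\beta_n\le\beta_1$, \eqref{refined} shows that in the original units the width of $\cA$ grows at rate at most $O(m^2)$. Hence $t_{bn}-t_{b1}=O(m^2)$. With \eqref{times}, the passage is therefore $\eta$-regular for some $\eta=O(m^{1/4})$.

In the new units $\cH(0)=O(m)$, so Lemma~\ref{lem:energy} gives $\cK(y(T))=O(m^{1/4})$. In the original units, the velocity variance of $\cA$ at time $T$ is $O(m^{17/4})$. It does not increase afterwards, and \eqref{outA} follows.
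\end{proof}

\section{Breakdown of Propagation of Chaos}\label{sec:chaos}

\subsection{The initial density}
Fix a sufficiently small $m_*\le\lambda/8$, and take $h,T,\eta$ from Proposition~\ref{prop:cool}. Put
\[
q=(1-m_*/8)^{1/2},\qquad \eta'=\eta/(2T).
\]
Choose a probability density $\psi\in C_c^\infty(0,1)$ such that $\psi\ge1/2$ on $[1/8,7/8]$ and $|\int_0^z\psi-z|\le\eta'/4$ for $z\in[0,1]$. Next we take a large constant $L\ge T/\eta$, depending only on $T$, $\eta$ and $q$, and set $W=\lceil L/m_*^3\rceil$. The last parameter is a large integer $j_0$.

In this section $o(1)$ denotes a quantity that tends to zero as $j_0\to\infty$, with the earlier parameters fixed. It is uniform in $j\ge j_0$, in the samples considered, and in $N\ge N_0(j_0)$.

For $j\ge j_0$ let $s_j=2/j_0-1/j$ and $d_j=s_{j+1}-s_j$. With $\rho_0=q^{2j_0}$, define
\begin{equation}\label{half}
f^\circ(x,v)=\frac{m_*}{\lambda\rho_0^2}\,\psi\Big(\frac x{\rho_0}\Big)\psi\Big(\frac v{\rho_0}\Big)
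+\sum_{j\ge j_0}\frac{q^j}{d_j^3}\,\psi\Big(\frac{-x-s_j}{d_j}\Big)\psi\Big(\frac{v-1}{d_j^2}\Big).
\end{equation}
The series converges in every $C^k$, because $q^j$ decays faster than any power of $d_j=1/(j(j+1))$. So $f^\circ\in C_c^\infty$.

The agents drawn from the first term of \eqref{half} form the cluster, and the others form the beam. We call the $j$-th summand \emph{packet $j$}; its mass is $q^j$. An agent of packet $j$ has the \emph{offset} $z=(-x(0)-s_j)/d_j$, which has density $\psi$. We set
\begin{equation}\label{f0}
f_0(x,v)=f^\circ\big(x-1,\,v+\tfrac14\big)+f^\circ\big(-x-1,\,-v+\tfrac14\big)+f^{\rm rest}(x,v),
\end{equation}
where $0\le f^{\rm rest}\in C_c^\infty(\{x>2,\ v>2\})$ carries the remaining mass. Its agents never meet the others. The first two terms will be called the right and left \emph{halves}.

Let $J$ be the largest index with $Nq^J\ge L$. The packets $j>J$ form the \emph{tail}. A sample of a half is \emph{admissible} if:
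\begin{enumerate}[label=\textnormal{(\alph*)}]
\item its cluster has $n$ agents, where $m=n\e$ satisfies $|m-m_*|\le m_*^3$;
\item for $j_0\le j\le J$ and $z\in[0,1]$, the number of agents of packet $j$ with offset at most $z$ differs from $Nq^jz$ by at most $\eta'Nq^j$;
\item its tail contains at most $W+1$ agents, all in packet $J+1$.
\end{enumerate}
In the next two subsections an admissible half evolves alone, in the coordinates of \eqref{half}.

\subsection{Cooling to the microscopic scale}
Put $V_*=\e m/2$. Let $X(t)$ be the center of mass of the cluster, and define $t_j$ by $t_j-X(t_j)=s_j$.

\begin{lemma}\label{lem:stages}
For an admissible half the following statements hold.
\begin{enumerate}[label=\textnormal{(\roman*).}]
\item The cluster velocities are $o(1)$, and the beam velocities lie in $[3/4,2]$. Every kick of rank $k$ equals $V_*(\bar c+g_k+o(1))$.
\item For $j_0\le j\le J+1$, packet $j$ performs a passage during $[t_j,t_{j+1}]$. If $z_1<z_2<\cdots$ are its offsets, then $t_{bk}=t_j+d_j(z_b+o(1))$.
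\item At time $t_{J+1}$ the cluster has velocity diameter at most $LV_*$ and width at most $LV_*d_{J+1}$. Its motion up to that time does not depend on the agents of the tail.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By (b) and (c), the number of beam agents is $o(1)/\e$. As long as the beam velocities lie in $[1/2,2]$ and the cluster speeds are at most $1/4$, each beam agent meets each cluster agent at most once. Lemma~\ref{lem:var} then shows that the cluster velocities are $o(1)$.

For a beam agent that has passed $k$ cluster agents, consider the reduced velocity $\tilde v=v-(1-\e)^k$. An encounter with the cluster replaces it by $(1-\e)\tilde v+\e\,o(1)$. We apply Lemma~\ref{lem:var} to the beam with $E=m(\sup|\tilde v|+o(1))$, and get $\sup|\tilde v|\le o(1)+2m\sup|\tilde v|$. So $\tilde v=o(1)$. By induction over the encounters these bounds hold for all times. The formula for the kicks follows from \eqref{gdef}.

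\smallskip
(ii) and (iii). By (i), the times $t_j$ are well defined and less than $1$, and $t_{j+1}-t_j=d_j(1+o(1))$.

A beam agent that has not reached the cluster meets only agents that have not reached it either. Such encounters within packet $j$ keep the velocities in $[1,1+d_j^2]$, so the quantity $t-x$ changes by at most $d_j^2$ for $t\le1$. Since $\psi$ has compact support in $(0,1)$, different packets do not meet on the left of the cluster. An agent of packet $j$ with offset $z$ therefore reaches the left edge $x_1(t)$ of the cluster when
\[
t-x_1(t)=s_j+d_j(z+o(1)).
\]
Suppose that at time $t_j$ the earlier packets have passed and the width is at most $q^jd_j$. By (i), the width stays $o(d_j)$ until $t_{j+1}$, and a beam agent crosses the cluster in time $o(d_j)$. This proves (ii) for this value of $j$.

At time $t_j$ we use the units
\[
\tau_j=\frac{t_{j+1}-t_j}T,\qquad V_j=\frac{Nq^j}T\,V_*=\frac{\lambda mq^j}{2T},
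\]
and we claim that $\Theta\le1$ for $j_0\le j\le J+1$. This bound implies the width bound just assumed. It holds for $j=j_0$, since $\rho_0=o(V_{j_0}\tau_{j_0})$.

Suppose that it holds for some $j\le J$. By (i), (ii) and (b), the passage of packet $j$ is $\eta$-regular, with $\kappa=T/(Nq^j)\le\eta$ and $c_b=\bar c$. Proposition~\ref{prop:cool} gives $\Theta\le q^2$ at time $t_{j+1}$, in the old units. Since $V_{j+1}=qV_j$ and $\tau_{j+1}\ge q\tau_j$, the change of units multiplies $\Theta$ by at most $q^{-2}$. This proves the claim.

The bounds in (iii) follow from $Nq^{J+1}<L$ and $T\ge20$. The agents of the tail meet only each other before $t_{J+1}$, which gives the last assertion.
\end{proof}

\subsection{Heating by a bounded number of agents}
A burst of $W$ agents need not heat the cluster. If the cluster is much thinner than the bound in Lemma~\ref{lem:stages}, the burst may act as one more confining beam. We therefore send a single agent first, whose kick spreads the cluster in space.

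\begin{proposition}\label{prop:heat}
Fix the agents outside the tail of an admissible half, and let the tail consist of $W+1$ independent agents drawn from packet $J+1$. There is a constant $c_1=c_1(m_*,L)>0$ such that the following holds with probability at least $c_1$. For some numbers $\bar v$ and $\gamma_a$, the cluster satisfies
\begin{equation}\label{hot}
v_a(t)=\bar v+WV_*\big(\gamma_a+O(m)\big),\qquad t\ge t_{J+2},
\end{equation}
and the $k$-th smallest of the $\gamma_a$ equals $2k/n-1+O(m^{1/4})$.
\end{proposition}

\begin{proof}
We measure time from $t_{J+1}$ in units of $d_{J+1}$, and velocities in units of $V_*$. By Lemma~\ref{lem:stages}, the initial velocity diameter is at most $L$. An agent with offset $z$ crosses the cluster at times $z+o(1)$, and gives rank $k$ the kick $\bar c+g_k+o(1)$. We use the reduced velocities $y_a=v_a-\bar c\beta_a$, where $\beta_a$ counts the kicks since time $0$.

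Write $x_{aa'}=x_a-x_{a'}$ and $v_{aa'}=v_a-v_{a'}$. The constants $r,\sigma,\rho,\delta$ below depend only on $m_*$ and $L$.

\smallskip\noindent\emph{Step 1: arrival of the first agent.} For the cluster evolving without kicks, put
\[
\Lambda(t)=\frac1{n^2}\sum_{a,a'}|v_{aa'}(t)|\one_{|x_{aa'}(t)|\le r}.
\]
Here $|v_{aa'}|\le L$, and $\mathrm{TV}(v_{aa'})\le L$ by Lemma~\ref{lem:var}. Lemma~\ref{lem:elem}(ii) and the Cauchy--Schwarz inequality give $\int_0^1\Lambda\dd t\le\sqrt{3rL}$. We choose $r$ so that this is at most $m_*/16$. Then $\Lambda\le m$ on a subset of $[1/4,1/2]$ of measure at least $1/8$.

Now add the first agent of the tail, and let $t'$ be the time at which it reaches the cluster. For a fixed initial velocity, $t'$ is a piecewise linear function of its offset, with slope $1+o(1)$. So with probability at least $1/32$ we have $t'\in[1/4,1/2]$ and $\Lambda(t')\le m$. We fix such an agent. Values at $t'$ are taken before its first kick.

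\smallskip\noindent\emph{Step 2: one kick spreads the cluster.} The relative speeds in the cluster are bounded in terms of $L$ and $m_*$. Choose $\sigma\le1/8$ so that relative positions change by at most $r/2$ on $[t',t'+\sigma]$. Call a pair \emph{near} if $|x_{aa'}(t')|\le r$. Only near pairs can meet in this interval. Averaging \eqref{var1} with $E=2$, we get
\[
\av F\le m\big(\Lambda(t')+4+2\av F\big),\qquad\text{so}\qquad \av F\le Cm .
\]
Let $k(a)$ be the rank of $a$ when it is kicked. The map $a\mapsto k(a)$ is a bijection. Hence all near pairs, with $O(\sqrt m\,n^2)$ exceptions, satisfy
\[
|v_{aa'}(t')|\le\sqrt m,\qquad F_a+F_{a'}\le\sqrt m,\qquad |k(a)-k(a')|\ge4\sqrt m\,n .
\]
For such a pair, \eqref{gprop} shows that $v_{aa'}$ has constant sign and modulus at least $\sqrt m$ on $[t'+\sigma/2,t'+\sigma]$.

Put $\rho=\min\{r/2,m_*\sigma\}$. In the last interval such a pair spends time at most $2\rho/\sqrt m=O(\sigma\sqrt m)$ within distance $\rho$. Pairs that are not near stay at distance greater than $\rho$. Let $n_a$ be the number of cluster agents within distance $\rho$ of $a$. Averaging in time, we find $t''\in[t'+\sigma/2,t'+\sigma]$ at which
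\begin{equation}\label{diffuse}
\sum_an_a\le C\sqrt m\,n^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: the burst.} Let $\delta\le1/16$. With probability at least $(\delta/2)^W$, the other $W$ agents have offsets in $[t''+\delta,t''+2\delta]$. They then have no effect on the cluster before $t''$, and all their kicks occur in $[t'',t''+3\delta]$. The relative speeds are bounded in terms of $L$, $W$ and $m_*$, so we can choose $\delta$ such that relative positions change by less than $\rho$ in this interval.

Let $k_a$ be the rank of $a$ at time $t''$. During the burst its rank stays within $n_a$ of $k_a$. Let $\gamma_a$ be the mean of the $W$ values $g_k$ at its kicks. Then
\[
|\gamma_a|\le1,\qquad \gamma_a=1-2k_a/n+O(m+n_a/n).
\]
By \eqref{diffuse}, the error is $O(m^{1/4})$ for all but $O(m^{1/4}n)$ agents. So the empirical distribution function of the $\gamma_a$ is within $O(m^{1/4})$ of the uniform one on $[-1,1]$. Since $|\gamma_a|\le1$, the assertion on the ordered values follows.

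The velocity diameter at time $t''$ is $O(L)=O(mW)$. By Lemma~\ref{lem:var}, all later internal encounters change each velocity by $O(mW)$. This proves \eqref{hot}, and Fubini's theorem gives $c_1=(\delta/2)^W/32$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $f_0$ from \eqref{f0}.

\smallskip\noindent\emph{Step 1: two events of positive probability.} We have $qL\le Nq^{J+1}<L$, and the two tails have total mass $\mu\le2L/((1-q)N)$. Consider the event that exactly $W+1$ agents lie in the tails, all in packet $J+1$ of the right half. Its probability is
\[
\binom N{W+1}q^{(J+1)(W+1)}(1-\mu)^{N-W-1}\ge c_2>0
\]
for large $N$, with $c_2$ independent of $N$.

Condition on this event and on the labels of these agents. They are then independent samples of packet $J+1$. The other agents are independent of them and of each other, with law $f_0$ conditioned on the complement of the tails.

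Condition (a) holds for both halves with probability tending to one. For (b), we apply Chebyshev's inequality to the binomial counts at the points of a grid of mesh at most $\eta'/4$, and use monotonicity in between. For large $N$, the probability that (b) fails is at most
\[
\sum_{j\le J}\frac{C}{(\eta')^3Nq^j}\le\frac C{(\eta')^3(1-q)L}.
\]
We fix $L$ so that this is at most $1/4$.

Let $\Omega_N^+$ be the event that both halves are admissible, the left tail is empty, and the right half, evolving alone, satisfies the conclusion of Proposition~\ref{prop:heat}. We have shown that $\PP(\Omega_N^+)\ge c_0:=c_1c_2/2$. The event $\Omega_N^-$ obtained by exchanging the halves has the same probability.

\smallskip\noindent\emph{Step 2: the collision.} Suppose that $\Omega_N^+$ occurs. By Lemma~\ref{lem:stages}, each beam has crossed its own cluster by time $1$, and it moves outwards with speed at least $1/2$. The halves evolve separately until the clusters, whose velocities are $\pm1/4+o(1)$, touch at a time $t_c=4+o(1)$.

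At time $t_{J+2}$ the right cluster has width $o(V_*)$. Integrating \eqref{hot}, we see that its ordered positions at time $t_c$ are
\[
x_k=\text{const}+\ell\big(k/n+O(m^{1/4})\big),\qquad \ell=2(t_c-t_{J+2})WV_* .
\]
By Lemma~\ref{lem:stages}(iii), the left cluster has width $O(LV_*)=O(m^3\ell)$.

We pass to the frame moving with velocity $1/4$, reflect, and take $\ell$ and $1/2$ as the units of length and velocity. Just before $t_c$, the hypotheses of Proposition~\ref{prop:coll} then hold, with the left cluster as $\cA$ and the right cluster as $\cB$. Since $\ell\to0$ as $N\to\infty$, the conclusion holds for all $t\ge5$ in the original time. The cluster speeds remain $1/4+O(m)$, so the clusters never reach the beams.

Put $u_*=\frac14-\frac12m_*+\frac12m_*^2$. For $t\ge5$, the mean of $(v_a-u_*)^2$ over the right-moving cluster is $O(m_*^{17/4})$ on $\Omega_N^+$, by \eqref{outA}. On $\Omega_N^-$ this cluster plays the role of $\cB$, and by \eqref{outB} the same mean is $m_*^4/48+O(m_*^{17/4})$.

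Choose $\varphi\in C_c^\infty(0,\frac12)$ with
\[
\varphi(v)=144\,\lambda m_*^{-5}(v-u_*)^2\qquad\text{for }\tfrac18\le v\le\tfrac38 .
\]
Only the right-moving cluster contributes to $Y_N$, and it contains the fraction $m/\lambda$ of the agents. For all $t\ge5$ we obtain
\[
Y_N(t)=O(m_*^{1/4})\ \text{ on }\Omega_N^+,\qquad Y_N(t)=3+O(m_*^{1/4})\ \text{ on }\Omega_N^- .
\]
The constants are absolute, so \eqref{two} holds for small $m_*$.

\smallskip\noindent\emph{Step 3: correlations.} By \eqref{two}, $\operatorname{Var}Y_N(t)\ge c_0/4$ for $t\ge5$. The agents are exchangeable, so for large $N$
\[
\operatorname{Cov}\big(\varphi(v_1(t)),\varphi(v_2(t))\big)\ge\frac{c_0}4-\frac{\|\varphi\|_\infty^2}N .
\]
This covariance vanishes under any product law. It is a Lipschitz function of the joint law for the distance $\cW_1$, because $\varphi$ is bounded and Lipschitz. The lower bound on $\Delta_N(t)$ follows.
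\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Define $\lambda_N$ by $e^{-2\lambda_N/N}=1-2\e$. Fix $N$, and consider first the protocol $\phi=\lambda_Nr^{-1}\phi^\circ(\cdot/r)$. For an isolated pair with relative position $x$ and relative velocity $w\ne0$, \eqref{NVA} gives
\[
\frac{\mathrm d}{\mathrm dt}\log|w|=-\frac2N\phi(x)|\dot x| .
\]
The pair crosses the range of $\phi$ in a time that vanishes with $r$. Its momentum is conserved and $w$ is multiplied by $1-2\e$, which is the rule \eqref{rule}.

For almost every initial state, the dynamics \eqref{rule} has finitely many encounters in $[0,5]$, at distinct times in $(0,5)$. By induction over these encounters, the state of \eqref{NVA} at time $5$ converges to that of \eqref{rule} as $r\to0$. For fixed $r$, the state depends continuously on the coefficient $\theta$ of the added tail. We can therefore choose first $r_N$ and then $\theta_N$ in $(0,1/N)$ so that the two values of $Y_N(5)$ differ by at most $1/4$ with probability at least $1-1/N$. By \eqref{two} the variance of $Y_N(5)$ stays bounded below, and Step 3 above applies.
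\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Choose a probability density $\tilde f\in C_c^\infty$ with $\|\tilde f-\bar f\|_{L^1}<\delta/2$ that vanishes for $|x|\le2\delta'$, for some $\delta'>0$. Take $m_*$ small and $j_0$ large, so that the two halves have total mass less than $\delta/4$. Contract them in $x$ by a factor $\vartheta$, preserving their masses, and replace $f^{\rm rest}$ by the appropriate multiple of $\tilde f$. Then $\|f_0-\bar f\|_{L^1}<\delta$.

All speeds are bounded independently of $\vartheta$. For small $\vartheta<\delta/5$, the halves stay in $|x|<\delta'/2$ until time $5\vartheta$, and the other agents stay in $|x|>\delta'$. By scale invariance, the proof of Theorem~\ref{thm:main} applies at $t=5\vartheta$, with $\varphi$ multiplied by a cutoff in $x$.
\end{proof}

\section{Proofs of the Auxiliary Results}\label{sec:aux}

\subsection{Proof of Proposition~\ref{prop:wp}}
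The vector $\zeta=(x_i-tv_i,v_i)_{i\le N}$ is constant between encounters. At an encounter both of its components are transformed by \eqref{rule}, which is an invertible linear map because $\e<1/2$.

Let $Z$ be the set of $\zeta$ for which, under free motion, two agents have equal velocities, two different pairs meet at the same time, or a pair meets at time $0$ or at the prescribed time. This is a null set. We discard its preimages under all finite compositions of the maps above. For the remaining data, encounters occur one at a time, and it remains to exclude their accumulation at a finite time $t_*$.

For a group of $n$ agents, consider
\[
R=\sum_{k<l}(v_l-v_k),\qquad G=\sum_{k<l}|v_l-v_k| .
\]
An encounter inside the group increases $R$ by $2(1-\e)w$ and decreases $G$ by at most $2\e(n-1)w$. So it increases the nonnegative quantity $G+R$ by at least $2(1-n\e)w>0$.

For the whole system $R$ is bounded. Hence $\sum w<\infty$, and all velocities converge as $t\uparrow t_*$. Join two agents if they meet infinitely often before $t_*$. Their relative velocity then changes sign infinitely often, so their limiting velocities agree. Take a connected component with at least two agents. Close to $t_*$ its members meet only each other, so its $G+R$ is eventually positive and nondecreasing. But $G+R\to0$, a contradiction.\qed

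\subsection{Proof of Lemma~\ref{lem:var}}
It suffices to treat bounded intervals, on which all sums are finite. Let $z=y_a-y_{a'}$, and let $z_1,z_2,\dots$ be its values just before the successive encounters of $a$ and $a'$. The two agents exchange their order each time, so the $z_i$ alternate in sign. Therefore
\[
\Sigma_{aa'}=\sum_i|z_i|\le|z_1|+\sum_i|z_{i+1}-z_i|\le|z(s)|+\mathrm{TV}(z),
\]
which gives \eqref{var1}. With $F=\max_aF_a$ we obtain $F\le n\e(D+2E+2F)$. Since $n\e\le1/4$, this yields $2F\le D+2E$, and \eqref{var2} follows.\qed

\subsection{Proof of Lemma~\ref{lem:elem}}
(i). For each $k$ and $l$, at least $n/4$ indices $i$ satisfy $|i-k|\ge n/8$ and $|i-l|\ge n/8$. Averaging the triangle inequality over these indices gives
\[
|z_k-z_l|\le\frac{32}{n^2}\sum_{i=1}^n\big(|i-k|\,|z_i-z_k|+|i-l|\,|z_i-z_l|\big).
\]
It remains to average over $k$ and $l$.

(ii). Let $P(x)=\max\{-r,\min\{x,r\}\}$. The integral equals $\int_Iv\,\mathrm dP(x(t))$. We integrate by parts and use $|P|\le r$.\qed

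\end{document}
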